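# A short proof of symmetry and rigidity in the Caffarelli–Kohn–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban and Loss proved that the optimizers of the Caffarelli–Kohn–Nirenberg inequalities, and all positive finite-energy critical points, are radial up to and including the Felli–Schneider curve. We give a complete proof by three short lemmas, the same in every dimension $d\ge2$. The sharp inequality on the sphere follows by evaluating an affine function at two points. The asymptotic analysis of solutions is replaced by a first-order energy estimate. The argument also shows that no hypothesis at infinity is needed.

## 1. Introduction

Let $d\ge2$, $a<a_c:=\frac{d-2}2$ and $2<p<2^*$, where $2^*=\frac{2d}{d-2}$ (and $2^*=\infty$ if $d=2$). Put $b=a-a_c+d/p$ and $\Lambda=(a_c-a)^2$. The Caffarelli–Kohn–Nirenberg inequality [CKN], with best constant $C_{a,b}$, is

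$$
\Big(\int_{\mathbb R^d}|x|^{-bp}|v|^p\,dx\Big)^{2/p}\le C_{a,b}\int_{\mathbb R^d}|x|^{-2a}|\nabla v|^2\,dx. \tag{1}
$$

An optimizer is a nonzero function for which both sides are finite and equal. The Euler–Lagrange equation is

$$
-\operatorname{div}\big(|x|^{-2a}\nabla v\big)=|x|^{-bp}v^{p-1},\qquad v\ge0. \tag{2}
$$

By a solution we mean a weak solution in $H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$. Let

$$v_\star(x)=\big(1+|x|^{(p-2)\sqrt\Lambda}\big)^{-2/(p-2)}.$$

**Theorem 1** ([DEL, Theorems 1.1 and 1.2]). *Assume that*

$$
(p^2-4)\,\Lambda\le4(d-1). \tag{3}
$$

*(i) Every nonzero solution of (2) with $\int_{\mathbb R^d}|x|^{-bp}v^p\,dx<\infty$ equals $(2p\Lambda)^{1/(p-2)}\ell^{\sqrt\Lambda}\,v_\star(\ell x)$ for some $\ell>0$.*

*(ii) Every optimizer of (1) is a constant multiple of $v_\star(\ell x)$ for some $\ell>0$.*

Condition (3) is exactly the hypothesis of [DEL]. For $0\le a<a_c$ it always holds, because $((2^*)^2-4)a_c^2=4(d-1)$. For $a<0$ it reads

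$$b\ge b_{\rm FS}(a)=\frac{d\sqrt\Lambda}{2\sqrt{\Lambda+d-1}}-\sqrt\Lambda .$$

Optimizers exist by Catrina and Wang [CW]. When (3) fails they are not radial, by Felli and Schneider [FS] (see also [DEL, §2]).

### Previous proofs

The proof in [DEL], outlined in [DEL2], has three parts:

1. an identity for the derivative of a Fisher information in the direction of a fast diffusion flow;
2. a weighted inequality on $\mathbb S^{d-1}$;
3. asymptotic estimates up to second derivatives, which remove the boundary terms.

Dupaigne, Gentil and Zugmeyer [DGZ] reprove (ii) by $\Gamma$-calculus on a weighted sphere with two singular points, and write the proof for $d\ge4$. Fan, Li and Zhang [FLZ] obtain the analogue of (ii) for every gradient exponent in $(1,d)$ from a weighted isoperimetric inequality. Their proof needs the existence, symmetrization and regularity of isoperimetric sets, followed by a Bochner argument. Both results concern optimizers rather than all solutions.

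For general solutions, Ciraolo and Polvara [CP] use a $P$-function and need no hypothesis at infinity. They assume $\frac52<n\le5$, where $n=\frac{2p}{p-2}$, and a condition stronger than (3), and they quote the asymptotic estimates of [DEL] at the origin. Catino, Monticelli and Roncoroni [CMR] classify solutions of possibly infinite energy for $2<n<4$.

### What is new

We keep the change of unknown of [DEL] and their nonnegative quantity, the right side of (10) below. Identities of this type go back to Obata [Ob], Gidas and Spruck [GS], and Bidaut-Véron and Véron [BV]; a divergence form appears in [CP]. We derive the identity directly from two conservation laws on the cylinder. The main novelty is that the two long parts of the proof, 2 and 3, are replaced.

* **The inequality on the sphere (Lemma 1).** In [DEL] this requires a power substitution, two trace-free tensors, the discriminant of a quadratic form, and a separate proof for $d=2$. We observe that the quantity to be estimated is a value of an affine function $q(\theta)$, taken between $\theta=-\frac12$ and $\theta=\frac1{d-1}$. At the first point the spectral gap gives the sign. At the second the integrand is pointwise nonnegative. The equality case comes for free, also on the Felli–Schneider curve.

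* **The boundary terms (Lemma 3).** In [DEL] these require Moser iteration, sharp two-sided decay, decay of derivatives, and five further estimates from differentiated equations. We never estimate the boundary term $\Psi$ asymptotically. It satisfies $\Psi^2\le J\Psi'$, where $J$ contains only first derivatives. That $J$ is integrable follows from an elementary lower bound on the solution and from testing the equation against the solution itself. This forces $\Psi\equiv0$.

The proof of Theorem 1 occupies Sections 2 and 3. It uses only interior elliptic regularity, the maximum principle, the non-sharp Sobolev embedding, Bochner's formula, and the first eigenvalue of the sphere.

Section 4 contains two complements. The first removes the hypothesis at infinity from Theorem 1(i) in the whole range (3), which to our knowledge is new. The second recovers the theorem of [DEL] on general cylinders, with the same constant.

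## 2. Reduction to a cylinder

Set

$$
k=\frac2{p-2},\qquad m=2k+1=\frac{p+2}{p-2},\qquad N=d-1,\qquad \alpha=\frac{\sqrt\Lambda}{k}.
$$

Then $kp=m+1$, and $p<2^*$ means that $m>N$. In particular $m>1$.

Let $M$ be $\mathbb S^N$ with its metric multiplied by $\alpha^2$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ act on $M$. The Emden–Fowler substitution

$$
v(x)=\big(\tfrac{p\Lambda}2\big)^{k/2}\,|x|^{-\sqrt\Lambda}\;u\big(t,\tfrac{x}{|x|}\big),\qquad t=-\alpha\log|x|,
$$

turns (2) into

$$
-u_{tt}-\Delta u+k^2u=k(k+1)\,u^{p-1}\qquad\text{on }\mathbb R\times M. \tag{4}
$$

The integrability condition becomes $u\in L^p(\mathbb R\times M)$. Since $p$ is subcritical, interior regularity and the strong maximum principle show that a nonzero solution $u\ge0$ is positive and smooth.

The first positive eigenvalue of $-\Delta$ on $M$ is $\lambda_1=N/\alpha^2$, and $\operatorname{Ric}=(1-\frac1N)\lambda_1$. Thus (3) says that

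$$
\lambda_1\ge m,\qquad \operatorname{Ric}\ge\big(1-\tfrac1N\big)m. \tag{5}
$$

We use nothing else about the sphere.

**Theorem 2.** *Let $M$ be a closed connected Riemannian manifold of dimension $N$, with $1\le N<m$, that satisfies (5). Every positive solution $u\in L^p(\mathbb R\times M)$ of (4) equals $\cosh(t-t_0)^{-k}$ for some $t_0\in\mathbb R$.*

Undoing the substitution gives Theorem 1(i).

For (ii), let $v$ be an optimizer of (1). The gradient of $|v|$ is no larger in norm than that of $v$. Hence $|v|$ is also an optimizer, and the two gradients have equal norm almost everywhere. A multiple of $|v|$ solves (2), so (i) determines $|v|$ and shows that it is positive. The equality of the norms then forces $v/|v|$ to have zero gradient on the connected set $\mathbb R^d\setminus\{0\}$. This proves (ii).

## 3. Proof of Theorem 2

### 3.1. An inequality on $M$

Recall Bochner's formula

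$$
\Gamma_2(f):=\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f=|\nabla^2f|^2+\operatorname{Ric}(\nabla f,\nabla f).
$$

For every smooth $w$, integration by parts and expansion in eigenfunctions give

$$
\int_M\Gamma_2(w)=\int_M(\Delta w)^2\ge\lambda_1\int_M|\nabla w|^2. \tag{6}
$$

**Lemma 1.** *For every smooth $f>0$ on $M$,*

$$
Q(f):=\int_Mf^{-m}\Big[\Gamma_2(f)-\frac1m(\Delta f)^2-(m-1)|\nabla f|^2\Big]\ge0,
$$

*with equality only if $f$ is constant.*

*Proof.* Let $f$ be nonconstant. We have $Q(f)=q(1/m)$, where $q$ is the affine function

$$
q(\theta)=\int_Mf^{-m}\big[\Gamma_2(f)-\theta(\Delta f)^2-(1-\theta)\,m\,|\nabla f|^2\big].
$$

Since $-\frac12<\frac1m<\frac1N$, it suffices to show that $q(\frac1N)\ge0$ and $q(-\frac12)>0$.

At $\theta=\frac1N$ the integrand is nonnegative, by (5) and $|\nabla^2f|^2\ge\frac1N(\Delta f)^2$.

For $\theta=-\frac12$, put $w=\int_1^fs^{-m/2}\,ds$, so that

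$$\nabla w=f^{-m/2}\nabla f,\qquad \nabla^2w=f^{-m/2}\Big(\nabla^2f-\frac m{2f}\,df\otimes df\Big).$$

Expand the squares, using $\operatorname{div}(|\nabla f|^2\nabla f)=2\nabla^2f(\nabla f,\nabla f)+|\nabla f|^2\Delta f$:

$$
2\Gamma_2(w)+(\Delta w)^2=\frac{2\Gamma_2(f)+(\Delta f)^2}{f^{m}}-m\,\frac{\operatorname{div}(|\nabla f|^2\nabla f)}{f^{m+1}}+\frac{3m^2}4\,\frac{|\nabla f|^4}{f^{m+2}}.
$$

Let $Y=\int_Mf^{-m-2}|\nabla f|^4>0$. The middle term on the right integrates to $-m(m+1)Y$. By (6) and $\lambda_1\ge m$,

$$
2q(-\tfrac12)=3\int_M\big[(\Delta w)^2-m|\nabla w|^2\big]+\frac{m(m+4)}4\,Y>0.\qquad\square
$$

The Poincaré inequality for this $w$ is used in [DEL] when $M$ is a circle. The idea of combining curvature with the spectral gap goes back to Licois and Véron [LV].

### 3.2. A monotone flux

Let $u$ be as in Theorem 2 and write $u=f^{-k}$. We must show that $f=\cosh(t-t_0)$. Define

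$$
P=\frac{f_{tt}+\Delta f-f}{m+1},\qquad \tau=f_{tt}-f-P=mP-\Delta f,\qquad \rho=f^{-m}.
$$

Equation (4) becomes

$$
2fP=1+f_t^2+|\nabla f|^2-f^2. \tag{7}
$$

Differentiating (7) in $t$ and along $M$ gives

$$
fP_t=\tau f_t+\nabla f\cdot\nabla f_t,\qquad 
f_t\nabla f_t=f\,\nabla(P+f)+P\,\nabla f-\tfrac12\nabla|\nabla f|^2 .
$$

The first relation and $\tau_t+\Delta f_t=mP_t$ yield

$$
(\rho\tau)_t+\operatorname{div}(\rho\nabla f_t)=\rho\Big[mP_t-\frac mf\big(\tau f_t+\nabla f\cdot\nabla f_t\big)\Big]=0. \tag{8}
$$

The second relation and $f_{tt}=(m+1)P+f-\Delta f$ yield

$$
\begin{aligned}
(\rho\nabla f_t)_t&=\rho\Big[\nabla f_{tt}-\frac mf\,f_t\nabla f_t\Big]\\
&=\nabla(\rho P)-\rho\nabla\Delta f-(m-1)\rho\nabla f+\frac{m\rho}{2f}\nabla|\nabla f|^2 .
\end{aligned} \tag{9}
$$

**Lemma 2.** *The function*

$$\Psi(t)=e^t\int_M\rho\,\big[\tau\,(f_t-f)+\nabla f_t\cdot\nabla f\big]$$

*satisfies*

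$$
e^{-t}\,\Psi'(t)=\int_M\rho\Big[\frac{m+1}m\,\tau^2+2|\nabla f_t|^2\Big]+Q\big(f(t,\cdot)\big). \tag{10}
$$

*Proof.* Multiply (8) by $f_t-f$ and (9) by $\nabla f$, and integrate by parts on $M$. For the last term of (9), use $m\rho\nabla f/f=-\nabla\rho$. We get

$$
\begin{aligned}
\int_M(\rho\tau)_t\,(f_t-f)&=\int_M\rho\,\nabla f_t\cdot(\nabla f_t-\nabla f),\\
\int_M(\rho\nabla f_t)_t\cdot\nabla f&=\int_M\rho\,\big[\Gamma_2(f)-P\Delta f-(m-1)|\nabla f|^2\big].
\end{aligned}
$$

The remaining terms of $e^{-t}\Psi'$ come from differentiating $e^t(f_t-f)$ and $e^t\nabla f$. Since $f_{tt}-f=\tau+P$, they equal

$$
\int_M\rho\,\big[\tau(\tau+P)+\nabla f_t\cdot(\nabla f_t+\nabla f)\big].
$$

Add the three expressions. Since $mP=\tau+\Delta f$, the terms containing $P$ combine to $P(\tau-\Delta f)=\frac1m\big(\tau^2-(\Delta f)^2\big)$. This gives (10). $\square$

By Lemmas 1 and 2 and the Cauchy–Schwarz inequality,

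$$
\Psi'\ge0\quad\text{and}\quad\Psi^2\le J\,\Psi',\qquad\text{where}\quad J(t)=e^t\int_M\rho\,\big[(f_t-f)^2+|\nabla f|^2\big]. \tag{11}
$$

### 3.3. An energy estimate

**Lemma 3.** *$J$ is integrable on $\mathbb R$.*

*Proof.* **Step 1: $u\in H^1$.** Let $\eta(t)$ be the piecewise linear cutoff equal to $1$ on $[S,T]$ and to $0$ outside $[S-1,T+1]$. Testing (4) against $\eta^2u$ gives

$$\int\big[(\eta u)_t^2+\eta^2|\nabla u|^2+k^2\eta^2u^2\big]=\int\big[k(k+1)\eta^2u^p+\eta'^2u^2\big].$$

Since $u^2\le1+u^p$, there is a constant $C$, independent of $S$ and $T$, such that

$$
\int_{S<t<T}\big(u_t^2+|\nabla u|^2+k^2u^2\big)\le C+C\int_{S-1<t<T+1}u^p. \tag{12}
$$

Hence $u\in H^1(\mathbb R\times M)$.

**Step 2: a bound for $J$.** Let $c=\min_Mu(0,\cdot)>0$ and $h=u-ce^{-k|t|}$. Then $h\ge0$ at $t=0$, $\liminf_{|t|\to\infty}h\ge0$, and $-h_{tt}-\Delta h+k^2h>0$ for $t\ne0$. So $h$ has no negative minimum, and $h\ge0$. In other words, $f\le Ce^{|t|}$.

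Put $y=u_t+ku=-kf^{-k-1}(f_t-f)$. Since $2k+2=m+1$,

$$
J(t)=\frac{e^t}{k^2}\int_Mf\,\big(y^2+|\nabla u|^2\big)\le Ce^{t+|t|}\int_M\big(y^2+|\nabla u|^2\big). \tag{13}
$$

By Step 1, $J$ is integrable on $(-\infty,0)$.

**Step 3: the end $t\to+\infty$.** We use Morrey's Dirichlet growth argument [Mo]. Define

$$
\begin{gathered}
F(T)=\int_{t>T}\big(u_t^2+|\nabla u|^2+k^2u^2\big),\qquad E(T)=\int_{t>T}\big(y^2+|\nabla u|^2\big),\\
R(T)=k(k+1)\int_{t>T}u^p .
\end{gathered}
$$

Below, integrals over $M$ are taken at $t=T$. Expanding $y^2$ gives $E=F-k\int_Mu^2$. Testing (4) against $u\in H^1$ on $\{t>T\}$ therefore gives

$$
F=R-\int_Mu\,u_t,\qquad E=R-\int_Mu\,y. \tag{14}
$$

We have $-2k\int_Muu_t\le\int_M(u_t^2+k^2u^2)\le-F'$. Also $R\le CF^{p/2}$, by the Sobolev embedding on a half-cylinder. So the first identity in (14) yields

$$F'+2kF\le CF^{p/2}.$$

Since $F\to0$ and $p>2$, it follows that $(\log F)'\le-2k+o(1)$ as $T\to+\infty$. Therefore

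$$
R(T)=O(e^{-\gamma T})\qquad\text{for every }\gamma<kp=m+1. \tag{15}
$$

Integrating (4) over $M$ shows that $e^{-kt}\int_My$ is decreasing. If it were negative somewhere, $\int_My$ would tend to $-\infty$ as $t\to+\infty$, contradicting $E<\infty$. So $\int_My\ge0$. Let $\bar u$ be the mean of $u(T,\cdot)$. The Poincaré inequality and $\lambda_1\ge m$ give

$$
-\int_Mu\,y\le-\int_M(u-\bar u)\,y\le\frac{\|\nabla u\|_{L^2(M)}\,\|y\|_{L^2(M)}}{\sqrt m}\le-\frac{E'}{2\sqrt m}.
$$

So the second identity in (14) yields

$$\big(e^{2\sqrt m\,T}E\big)'\le2\sqrt m\;e^{2\sqrt m\,T}R .$$

Because $m>1$, we have $2<2\sqrt m<m+1$. By (15) the right side is integrable on $(0,\infty)$, and hence $E(T)=O(e^{-2\sqrt m\,T})$. Finally, by (13),

$$\int_0^\infty J\le C\sum_{j\ge0}e^{2j}E(j)<\infty.\qquad\square$$

### 3.4. Conclusion

We finish with an argument familiar from Liouville theorems. Suppose that $\Psi(t_1)\ne0$. Since $\Psi$ is nondecreasing, it keeps its sign on one of the two half-lines with endpoint $t_1$. On that half-line, (11) gives $J>0$ and $1/J\le(-1/\Psi)'$. If $I$ is its initial segment of length $T$, then

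$$
T^2\le\int_IJ\,\int_I\frac1J\le\frac1{|\Psi(t_1)|}\int_IJ. \tag{16}
$$

For large $T$ this contradicts Lemma 3. Hence $\Psi\equiv0$.

By (10) and Lemma 1, $\tau=0$ and $f$ depends only on $t$. Then $mP=\tau+\Delta f=0$. The definition of $P$ gives $f''=f$, and (7) gives $f^2-f'^2=1$. Since $f>0$, we conclude that $f=\cosh(t-t_0)$.

This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. Two complements

Nothing in this section is needed for Theorem 1.

### 4.1. No hypothesis at infinity

**Theorem 3.** *Theorem 1(i) remains true if one assumes only that $\int_{|x|<1}|x|^{-bp}v^p\,dx<\infty$.*

We use the following Liouville theorem: for $2<p<2^*$, the only nonnegative $C^2$ solution of $-\Delta_{\mathbb R^d}U=U^{p-1}$ on $\mathbb R^d$ is $U=0$. For $d\ge3$ this is due to Gidas and Spruck [GS]. For $d=2$ it holds because nonnegative superharmonic functions on the plane are constant.

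*Proof.* Now $u$ is known to be in $L^p$ only on $\{t>0\}$. The standard blow-up argument shows that $u$ is bounded, as follows.

Suppose that $u(z_j)\to\infty$. Let $z_j'$ maximize $(1-\operatorname{dist}(\cdot,z_j))^k\,u$ on the closed unit ball about $z_j$. Put

$$r_j=\tfrac12\big(1-\operatorname{dist}(z_j',z_j)\big),\qquad \varepsilon_j=u(z_j')^{-1/k}.$$

Then $(2r_j/\varepsilon_j)^k\ge u(z_j)\to\infty$, and $u\le2^ku(z_j')$ on $B(z_j',r_j)$. By interior estimates, a subsequence of the functions $\xi\mapsto\varepsilon_j^k\,u(\exp_{z_j'}(\varepsilon_j\xi))$ converges in $C^2_{\rm loc}(\mathbb R^d)$. The limit $U\ge0$ satisfies $U(0)=1$ and $-\Delta_{\mathbb R^d}U=k(k+1)U^{p-1}$. A multiple of $U$ contradicts the Liouville theorem.

Since $u$ is bounded, (12) gives

$$\int_{t>-T}\big(u_t^2+|\nabla u|^2+u^2\big)=O(T)\qquad\text{as }T\to\infty.$$

Inequality (13) used no integrability, and Step 3 of Lemma 3 used it only on right half-cylinders. Hence $\int_{-T}^\infty J=O(T)$. This still contradicts (16), so Section 3.4 applies. $\square$

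### 4.2. General cylinders

Theorem 1.4 of [DEL] treats $-\varphi_{ss}-\Delta_g\varphi+\Lambda\varphi=\varphi^{p-1}$ on the cylinder over any closed connected manifold of dimension $N<m$. Its hypothesis is $\Lambda\le\lambda_\star/(p-2)$, for an explicit constant $\lambda_\star$. After the metric is multiplied by $\alpha^2$, as in Section 2, the equation becomes (4) and the hypothesis becomes $\lambda_\star\ge m-1$.

For $N=1$ one has $\lambda_\star=\frac{m-1}m\lambda_1$, so this case is contained in Theorem 2. For $N\ge2$, let $\kappa$ be the minimum of the Ricci curvature. In our notation the constant of [DEL] is $\lambda_\star=A\kappa+B\lambda_1$, where

$$
D=N(m^2+m-4)+2m,\qquad A=\frac{N(N-1)(m+2)^2}{(N+2)D},\qquad B=\frac{m-1}m-\frac{N-1}NA .
$$

Since $1-A=\frac{(m-N)(N(3m+8)+4)}{(N+2)D}$, we have $0<A<1$ and $B>0$.

**Theorem 4** ([DEL, Theorem 1.4]). *Theorem 2 holds with (5) replaced by $\lambda_\star\ge m-1$.*

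*Proof.* Let $N\ge2$. We first show that $Q\ge0$. With $w$ and $Y$ as in Lemma 1, put

$$Z=f^{-m/2-1}\,df\otimes df,\qquad X=\int_Mf^{-m-1}|\nabla f|^2\Delta f.$$

The integration by parts in Lemma 1 gives $2\int_M\langle\nabla^2w,Z\rangle=Y-X$. Directly, $2\int_M\Delta w\operatorname{tr}Z=2X-mY$. Therefore

$$
\begin{aligned}
G(\mu,\theta)&:=\int_M\Big[|\nabla^2w+\mu Z|^2-\theta\,(\Delta w+\mu\operatorname{tr}Z)^2+\operatorname{Ric}(\nabla w,\nabla w)\Big]\\
&=(1-\theta)\int_M(\Delta w)^2-\mu(1+2\theta)X+\mu\big(1+\theta m+(1-\theta)\mu\big)Y .
\end{aligned}
$$

Take $\mu=\frac{D}{2(m+2)(N-1)}$, so that $A\mu=\frac{N(m+2)}{2(N+2)}$. Then

$$
G\big(\tfrac m2,\tfrac1m\big)=A\,G\big(\mu,\tfrac1N\big)+B\int_M(\Delta w)^2,
$$

because both sides equal $\frac{m-1}m\int_M(\Delta w)^2-\frac{m+2}2X+\frac{m(m+3)}4Y$. The trace inequality gives $G(\mu,\frac1N)\ge\kappa\int_M|\nabla w|^2$. With (6) we obtain

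$$
Q(f)=G\big(\tfrac m2,\tfrac1m\big)-(m-1)\int_M|\nabla w|^2\ge(\lambda_\star-m+1)\int_M|\nabla w|^2\ge0 .
$$

Bochner's formula for a first eigenfunction gives Lichnerowicz's inequality $\kappa\le\frac{N-1}N\lambda_1$. Hence

$$m-1\le\lambda_\star=\tfrac{m-1}m\lambda_1-A\big(\tfrac{N-1}N\lambda_1-\kappa\big)\le\tfrac{m-1}m\lambda_1,$$

and so $\lambda_1\ge m$.

If $\lambda_1=m$, this forces $\kappa=\frac{N-1}Nm$. Then (5) holds and Theorem 2 applies.

Suppose that $\lambda_1>m$. The proof that $\Psi\equiv0$ used only $Q\ge0$ and $\lambda_1\ge m$. So (10) gives $\tau=0$ and $\nabla f_t=0$. Since $(m+1)\tau=m(f_{tt}-f)-\Delta f$, the function $\Delta f+mf=mf_{tt}$ is constant on each slice $\{t\}\times M$. As $\lambda_1>m$, so is $f$. We conclude as in Section 3.4. $\square$
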